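\documentclass{amsart}
\usepackage{amsmath,amssymb}
\def\RR{\mathbb R}\def\EE{\mathbb E}\def\PP{\mathbb P}\def\ones{\mathbf 1}
\def\cH{\mathcal H}\def\cA{\mathcal A}\def\cS{\mathcal S}\def\cT{\mathcal T}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The Sharp Threshold for Preserving Laplacian Eigenpairs in a Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babecki, Steinerberger and Thomas introduced sparsifiers that keep the first $k$ Laplacian eigenpairs of a graph exactly. They proposed that, for random graphs, a count of equations decides when such sparsifiers exist. We prove that the count gives the sharp threshold for the unweighted random graph $G(n,p)$ with $p$ fixed. Below $k=(1-\sqrt{1-p})n$, a constant fraction of the edges can be deleted. Above it, no edge can be deleted or even reweighted, and this rigidity is stable under errors in the eigenpairs.
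\end{abstract}
\maketitle

\section{Introduction and Main Result}

\subsection{Motivation}
Let $G=([n],E)$ be a connected graph. Its Laplacian $L_G$ has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ and orthonormal eigenvectors $\varphi_1,\dots,\varphi_n$. Put $\Phi_k=[\varphi_1\cdots\varphi_k]$. A positively weighted subgraph is \emph{$k$-isospectral} if its first $k$ eigenpairs are those of $G$. It is a \emph{$k$-sparsifier} if it has also lost an edge. The Laplacians of the $k$-isospectral subgraphs form a convex set $\Sp_G(k)$.

These notions are due to Babecki, Steinerberger and Thomas \cite{BST}, whose main question is how large $k$ can be before sparsification becomes impossible. The discarded part of the spectrum offers $\binom{n-k+1}{2}$ parameters, and each non-edge costs one equation. This leaves
$$N_G(k)=|E|-\binom n2+\binom{n-k+1}{2}.$$
Their \emph{Linear Algebra Heuristic} predicts that $\Sp_G(k)=\{L_G\}$ once $N_G(k)\le0$. They show that it has exceptions in both directions, expect it to hold for random graphs, and support this by experiments on unweighted Erd\H{o}s--R\'enyi graphs.

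An unweighted graph has no parameters that could be made generic. Worse, the coefficients of the equations come from eigenvectors of the same graph that selects the equations. We overcome this dependence.

\subsection{The Threshold}
Fix $p\in(0,1)$, and put $q=1-p$ and $\alpha_p=1-\sqrt q$. For $G=G(n,p)$, the count $N_G(k)$ changes sign at $k=(\alpha_p+o(1))n$. \emph{With high probability} means with probability tending to one as $n\to\infty$.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $c>0$ such that, with high probability, the unweighted graph $G=G(n,p)$ has the following properties for every choice of eigenbasis.
\begin{enumerate}
\item If $2\le k\le(\alpha_p-\varepsilon)n$, then $G$ has a $k$-sparsifier with at most $|E|-cn^2$ edges and weights at most $2$.
\item If $k\ge(\alpha_p+\varepsilon)n$, then $\Sp_G(k)=\{L_G\}$. Moreover, the Laplacian $L$ of any real weighting of $E$ satisfies
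$$\|L-L_G\|_F\le n^{\varepsilon}\,\|(L-L_G)\Phi_k\|_F .$$
\item For all $2\le k\le n$, we have $\big|\dim\Sp_G(k)-\max(N_G(k),0)\big|\le\varepsilon n^2$.
\end{enumerate}
\end{theorem}

\subsection{Summary of Results and Organization of Paper}
Section \ref{s2} translates the problem into one about stresses and gives the tool for part (1). Section \ref{s3} shows that above the threshold the approximate stresses span at most $n^{3/2+o(1)}$ dimensions. Section \ref{s4} lowers this to zero by removing a block of vertices and putting it back. This is the main step. The proofs are collected in Section \ref{s5}, and Section \ref{s6} contains closing remarks.

\subsection{Related Work}
Spectral sparsifiers \cite{ST,BSS} preserve the whole spectrum approximately, and every graph has one with $O(n)$ edges. Exact preservation is closer to rigidity theory, where $N_G(k)$ is Maxwell's count in dimension $k-1$. Krivelevich, Lew and Michaeli \cite{KLM1} conjectured that $G(n,p)$ is generically rigid up to dimension $(1-o(1))\alpha_pn$. This was proved for $\log n/n\ll p\ll n^{-1/2}$ in \cite{PP}, and up to a constant factor in \cite{JLV,KLM2}. Those results place the vertices generically, so they do not apply to a placement determined by the graph. Other rigidity questions about spectral embeddings appear in \cite{GST}. Recovery of a weighted graph from all its eigenspaces is studied in \cite{DER}.

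Several of our ingredients are borrowed. The spectrum of random Laplacians was determined in \cite{BDJ,HL}. Lemma \ref{local} is a crude form of the local law of \cite{HL}, and the comparison with a Gaussian matrix plus an independent diagonal also comes from these works. We use Lindeberg replacement \cite{Ch}, a regularized form of Forster's rescaling \cite{Fo}, and a resolvent calculation of the kind that yields the MANOVA law \cite{Fa}. Proposition \ref{delete} adapts the projection argument of Rothvoss \cite{Ro}.

\section{Stresses and Two Examples}\label{s2}

\subsection{Stresses}
Let $\cS_k$ be the space of symmetric matrices $M$ with $M\Phi_k=0$ and $M_{ij}=0$ for all non-adjacent $i\ne j$. These are the equilibrium stresses of the embedding $i\mapsto(\varphi_2(i),\dots,\varphi_k(i))$. Three facts follow directly.
\begin{enumerate}
\item[(S1)] $\Sp_G(k)\subset L_G+\cS_k$.
\item[(S2)] The stresses in $\cS_k$ with zero diagonal have dimension at least $N_G(k)-n$. Indeed, $M\Phi_k=0$ imposes $\binom{n+1}2-\binom{n-k+1}2$ conditions.
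\item[(S3)] If $k\le k'<n$ and $M\in\cS_{k'}$ has $\|M\|\le\lambda_{k'+1}-\lambda_k$ and off-diagonal entries at most $1$, then $L_G+M\in\Sp_G(k)$. The edge $ij$ gets weight $1-M_{ij}$.
\end{enumerate}
A large space of stresses always contains one that deletes many edges.

\begin{proposition}\label{delete}
For $\varepsilon,\gamma>0$ there is $c>0$ such that the following holds for large $n$. Every space of symmetric $n\times n$ matrices with zero diagonal and dimension at least $\varepsilon n^2$ contains an $M$ with $\|M\|\le\gamma\sqrt n$, all $|M_{ij}|\le1$, and $M_{ij}=1$ for at least $cn^2$ pairs.
\end{proposition}

\subsection{Two examples}
For $p=1/2$ we have $\alpha_p=0.2928\ldots$. So almost every graph is determined, among its reweightings, by the lowest $29.3\%$ of its eigenpairs, and not by the lowest $29.2\%$. A single row of a stress has about $n/2$ unknowns, so at the threshold each row is still far from determined.

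Next, suppose that $u,v$ are adjacent and have the same other neighbors. Then $e_u-e_v$ is an eigenvector, and $(e_u-e_v)(e_u-e_v)^\top$ is a stress as long as this eigenvector is orthogonal to $\varphi_1,\dots,\varphi_k$. Thus one stress can survive far beyond the count, and an estimate of $\dim\cS_k$ with an error term cannot prove part (2).

\section{Approximate Stresses}\label{s3}

\subsection{The centered Laplacian}
Let $A$ be the adjacency matrix and put
$$\xi_{ij}=\frac{A_{ij}-p}{\sqrt{pq}},\qquad X=\frac1{\sqrt n}\sum_{i<j}\xi_{ij}(e_i-e_j)(e_i-e_j)^\top .$$
Then $X\ones=0$, and $L_G=pnI+\sqrt{pqn}\,X$ on $\ones^\perp$. For $U\subset[n]$ and $V=U^c$, let $Y$ be the same sum restricted to pairs in $V$, viewed as a matrix on $\RR^V$. We have
\begin{equation}\label{block}
B:=X_{VU},\qquad X_{VV}=Y+\Delta,\qquad \Delta=-\diag(B\ones),
\end{equation}
and $B$ is independent of $G[V]$. We write $J_U$ for the inclusion $\RR^U\to\RR^n$.

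The letters $c,C$ denote positive constants, and $K$ denotes a deterministic quantity of size $n^{o(1)}$. All three may change from line to line. An event is \emph{very likely} if it has probability at least $1-n^{-10}$. Very likely, the off-diagonal part of $X$ has norm at most $C$ and $\|X\|\le\Lambda/2$, where $\Lambda=C_0\sqrt{\log n}$ and $C_0$ is a large constant.

Let $\rho_X(g)=n^{-1}\tr g(X)$. By \cite[Theorem 1.3]{BDJ}, $\rho_X$ converges weakly to a probability measure $\mu$ with bounded density. The limit is the same if the $\xi_{ij}$ are standard Gaussians. In both cases, bounded differences or Gaussian concentration gives
\begin{equation}\label{conc}
\PP\big(|\rho_X(g)-\EE\rho_X(g)|>t\|g'\|_\infty\big)\le2e^{-cnt^2}.
\end{equation}
Fix $\beta_1<\beta_2<\beta_3<\beta_4$ that cut $\RR$ into five intervals of positive $\mu$-measure, and put $\alpha=\mu(-\infty,\beta_1]$. Fix a smooth $f:\RR\to[0,1]$ that equals $1$ on $(-\infty,\beta_1]$ and $0$ on $[\beta_2,\infty)$.

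\subsection{Three estimates}
The first two say that vertices, and sparse vectors, have weight in the low part of the spectrum.

\begin{lemma}\label{local}
Very likely, $\rho_X(I)\le C|I|$ for all intervals with $|I|\ge n^{-1/20}$, and
\begin{equation}\label{diaglow}
g(X)_{ii}\ge c\Lambda^{-2}\rho_X(g)-n^{-1/25}\|g\|_{C^1}
\end{equation}
for all $i$ and all nonnegative $g\in C^1[-\Lambda,\Lambda]$.
\end{lemma}

\begin{lemma}\label{uup}
Very likely, $\|y\|\le\Lambda^2\|f(X)y\|$ for all $y$ with at most $n/\log^3n$ nonzero entries.
\end{lemma}

The value of the threshold enters through the third estimate.

\begin{proposition}\label{bulk}
Let $(\xi_{ij},\chi_{ij})_{i<j}$ be i.i.d.\ pairs with $\chi_{ij}\in\{0,1\}$ and $\PP(\chi_{ij}=1)>(1-\alpha)^2$. Define an operator $\cH$ on symmetric matrices by
$$\langle M,\cH M\rangle=\|Mf(X)\|_F^2+2\sum_{i<j}\chi_{ij}M_{ij}^2 .$$
There is a deterministic $\gamma=n^{-o(1)}$ such that the expected number of eigenvalues of $\cH$ in $[0,\gamma]$ is at most $Kn^{3/2}$.
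\end{proposition}

\section{Removing the Last Stresses}\label{s4}

Fix $0<\theta\le1/100$, and put $\delta=n^{-\theta}$ and $\kappa=\delta^{1/1000}$. Let $N$ be the adjacency matrix of the complement of $G$, and let $\circ$ be the entrywise product.

\begin{proposition}\label{none}
Suppose $\alpha>\alpha_p$. With high probability, every symmetric $M$ with $M\ones=0$ and range in the spectral subspace of $X$ for $[\beta_4,\infty)$ satisfies $\|N\circ M\|_F\ge\delta\|M\|_F$.
\end{proposition}

We remove a block $U$ of about $\delta n$ vertices. The eigenvectors below $\beta_2$ nearly determine $M_{VV}$. Those between $\beta_2$ and $\beta_3$ recover $M_{VU}$ from $M_{VV}$, through the function $h$ of the next lemma. Write $\bar\rho=\EE\rho_X$.

\begin{lemma}\label{hlem}
There is a deterministic smooth $h$ supported in $(\beta_2,\beta_3)$, with each derivative bounded by $K$, such that $\psi(x)=\int h(\lambda)(x-\lambda)^{-1}d\bar\rho(\lambda)$ satisfies
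$$|\psi(x)-1|\le\zeta:=e^{-c(\log\log n)^2}\qquad(\beta_4\le x\le\Lambda).$$
\end{lemma}

The matrix $M_{VV}$ itself depends on $B$. Since $fh=0$, this feedback has mean zero, and the next lemma describes what remains of it. From now on $\delta n\le|U|\le2\delta n$.

\begin{lemma}\label{chaos}
Let $\cT$ be a fixed linear map on $\RR^{V\times V}$ of norm at most $1$, with $\sum_i\cT(we_i^\top)e_i=0$ for all $w$. There are at most $\kappa^{-2}$ fixed pairs of matrices, with $\|C_l\|\le1$ and $\|C_l'\|\le\kappa^{-1}$, such that the linear map
$$\RR^{V\times U}\ni S\longmapsto \cT(SB^\top)B-\sum_lC_lB\,S^\top C_l'B$$
has expected norm at most $C\kappa\log n$. Norms of maps refer to the Frobenius norm.
\end{lemma}

As a result, each column of $M_{VU}$ is nearly a linear function of the corresponding column of $B$. This is very restrictive. For $0\le j<r_0=\lceil\log^2n\rceil$, put
$$g_j(\lambda)=\Big(\frac{\lambda+2\Lambda}{\beta_4+2\Lambda}\Big)^j .$$

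\begin{lemma}\label{column}
Let $r=\lfloor\delta^{-1/400}\rfloor$. Fix a symmetric $Y$ on $\RR^V$ with $\|Y\|\le\Lambda$ and $\rho_Y(f^2)\ge c$ that satisfies \eqref{diaglow}, with the last term doubled. Fix at most $r$ matrices with $\|C_l\|_F\le\sqrt n$, and a subspace $Z$ with $\dim Z\le4r\delta n$. Let $a\in\{0,1\}^V$ have independent Bernoulli$(p)$ entries, and let $b=-(a-p\ones)/\sqrt{pqn}$.

With probability at least $1-e^{-n^{0.9}}$, the following holds for all $m\in\RR^V$ and all real $t_l,t_j'$. Put
\begin{multline*}
\mathrm{err}=\|(\ones-a)\circ m\|+\dist\Big(m-\sum t_lC_lb,\;Z\Big)\\
+\dist\Big(f(Y)m-\sum t_j'(g_jf)(Y)b,\;Z\Big)+\delta^{1/30}(\|t\|_1+\|t'\|_1).
\end{multline*}
Then $\|m-sa-y\|\le C\Lambda\,\mathrm{err}$ for some $s\in\RR$ and some $y$ with at most $\delta^{1/20}n$ nonzero entries.
\end{lemma}

\section{Proofs}\label{s5}

We use the standard scalar concentration inequalities \cite{BLM} and three matrix tools.

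\emph{Hanson--Wright} \cite{RV}. If $b$ has independent centered subgaussian entries of variance $1/n$, then $\PP(|\,\|Hb\|-\|H\|_F/\sqrt n\,|>t\|H\|)\le2e^{-cnt^2}$. We also use the version for quadratic forms.

\emph{Matrix Chernoff} \cite{Tr}. Suppose independent positive semidefinite $d\times d$ matrices have norm at most $t$ and their sum has mean $I$. Then the sum dominates $I/2$, except with probability $de^{-1/(8t)}$.

\emph{Matrix chaos} \cite[\S2]{BLNH}. Let $x_i$ be i.i.d., bounded and centered, with variance one. For polynomially many matrices $A_{ij}$ of polynomial size,
\begin{equation}\label{nck}
\EE\Big\|\sum_{i,j}(x_ix_j-\EE x_ix_j)A_{ij}\Big\|\le C\sigma\log n .
\end{equation}
Here $\sigma$ is the largest norm of four block matrices: $(A_{ij})_{i,j}$, $(A_{ji})_{i,j}$, and all the $A_{ij}$ in one row or in one column. The cited result covers the terms $i\ne j$ by decoupling, and its order-one case covers the diagonal terms.

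Finally, by Fourier inversion and Duhamel's formula, smooth functions are operator Lipschitz, also in trace norm. The same holds for their operator derivatives. The constants are $K$ for all the functions used below.

\subsection*{Proof of Proposition \ref{delete}}
View the space as $\cS\subset\RR^d$, where $d=\binom n2$, and let $P$ be the projection onto it. The average of the $P_{ee}$ is at least $\varepsilon$. Let $\mathcal K$ be the set of $x\in\cS$ whose matrix has norm at most $\gamma\sqrt n$. Let $g$ have i.i.d.\ entries, equal to $\pm1$ with probability $\sigma/2$ each and $0$ otherwise. Put $z=TPg$ with $T=2/\varepsilon$.

For a set $I$ of coordinates, let $P_I$ project onto $\cS\cap\{x_I=0\}$. The subgaussian constant of $g_e$ tends to $0$ with $\sigma$. So a net argument gives a constant $\sigma$ for which $\PP(TP_Ig\in\mathcal K)\ge0.9$ for each $I$. Also $\EE\|(P-P_I)g\|^2\le|I|$. Hence $\dist(z,\mathcal K\cap\{x_I=0\})$ has median at most $2T\sqrt{|I|}$. This distance is a convex $T$-Lipschitz function of $g$. By Talagrand's inequality, with high probability it is at most $CT\sqrt{c_1\log(1/c_1)d}$ for all $|I|\le c_1d$ at once.

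On the other hand, Jensen's inequality gives
$$\EE\dist(z,[-1,1]^d)^2\ge\sigma\sum_e(TP_{ee}-1)_+^2\ge\sigma d.$$
By the same concentration, $\dist(z,[-1,1]^d)\ge\sqrt{\sigma d}/2$ with high probability.

Let $x$ be the point of $\mathcal K\cap[-1,1]^d$ nearest to $z$, and let $I=\{e:|x_e|=1\}$. Dropping the inactive constraints does not change the nearest point. Thus $\|z-x\|\le\dist(z,\mathcal K\cap\{x_I=0\})$. For small $c_1$ this forces $|I|>c_1d$, and one of $\pm x$ works. \qed

\subsection*{Proof of Lemma \ref{local}}
Let $\eta=n^{-1/20}$ and $z=x+\mathrm i\eta$ with $|x|\le2\Lambda$. Put $R=(X-z)^{-1}$ and $m=n^{-1}\tr R$. Apply \eqref{block} with $U=\{i\}$, so that $\|\Delta\|\le C/\sqrt n$. The Schur complement formula, Hanson--Wright and interlacing give, very likely,
$$R_{ii}^{-1}=X_{ii}-z-m+O(n^{-1/3}).$$
A net makes this uniform in $x$. Since $n^{-1/3}\ll\eta$, we get $\im R_{ii}\ge|R_{ii}|^2\im m$. Averaging over $i$ shows that $n^{-1}\sum|R_{ii}|^2\le1$, so $|m|\le1$. This gives the bound on intervals. It also gives $\im R_{ii}\ge(4\Lambda)^{-2}\im m$. Extend $g$ to a nonnegative Lipschitz function supported in $[-2\Lambda,2\Lambda]$ and integrate the last inequality against it. Smoothing by the Poisson kernel changes $g$ by $O(\eta\log n)\|g\|_{C^1}$, and \eqref{diaglow} follows. \qed

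\subsection*{Proof of Lemma \ref{uup}}
Fix a compact interval $I_0\subset(-\infty,\beta_1)$ with $\mu(I_0)>0$. Put $\tau=c_0/\Lambda$ with $c_0$ small. Let $y$ be a unit vector supported on $U$, where $|U|\le n/\log^3n$. We first construct $\lambda\in I_0$ and $v$ supported on $V$ with
\begin{equation}\label{quasi}
\|v\|\le C\tau^{-1/2},\qquad (X-\lambda)v=y+w,\qquad\|w\|\le C\tau^{1/2}.
\end{equation}
We have $\|\Delta\|_F^2\le C|U|$. By interlacing and the Hoffman--Wielandt inequality, $Y$ has at least $cn$ eigenvalues in $I_0$. So some subinterval of length $\tau$, with center $\lambda$ and chosen as a function of $Y$, contains $c\tau n$ of them.

For $T\subset V$ with $|T|\le Cn/\log^2n$, let $Z_T$ consist of the vectors in the corresponding spectral subspace of $Y$ that vanish on $T$. Its dimension is at least $c\tau n/2$. By Hanson--Wright and a net in $\RR^U$, the map $B^\top:Z_T\to\RR^U$ has a right inverse of norm at most $C\tau^{-1/2}$, except with probability $e^{-c\tau n}$. There are only $e^{o(\tau n)}$ pairs $(U,T)$, so this holds for all of them. Take $T=\{i:|\Delta_{ii}|>\tau\}$, which has at most $C|U|/\tau^2$ elements, and solve $B^\top v=y$ in $Z_T$. Then $w=(Y-\lambda+\Delta)v$, and \eqref{quasi} holds with $C$ independent of $c_0$.

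Split $y=y_-+y_+$ according to the spectrum of $X$ below and above $\beta_1$. Put $x=(X-\lambda)^{-1}y_+$ and $t=\langle x,y\rangle$. Then $\|x\|^2\le Ct$ and $t\ge\|y_+\|^2/(2\Lambda)$. Since $v\perp y$,
$$t=\langle y_+,v\rangle-\langle x,w\rangle\le C\tau^{-1/2}\|y_-\|+C\sqrt{\tau t}.$$
Hence $t\le C\tau^{-1/2}\|y_-\|+C\tau$. For small $c_0$ this yields $\|f(X)y\|\ge\|y_-\|\ge c\Lambda^{-3/2}$. \qed

\subsection*{Proof of Proposition \ref{bulk}}
We will specify $\gamma$ in Step 4. Let $\vartheta$ be a smooth cutoff, equal to $1$ on $[0,\gamma]$ and $0$ on $[2\gamma,\infty)$, and put $\Psi=\tr\vartheta(\cH)$. It suffices to show that $\EE\Psi\le Kn^{3/2}$.

\emph{Step 1: Decoupling.} Replace the pairs $(\xi_e,\chi_e)$, one at a time, by pairs in which $\xi_e$ is Gaussian and independent of $\chi_e$. As a function of one pair, $\Psi=\Psi_0(\xi_e)+\chi_e\Psi_1(\xi_e)$. The $j$-th derivative of $\cH$ in $\xi_e$ has norm $O(n^{-j/2})$ and trace norm $O(n^{1-j/2})$. Thus $|\Psi_0'''|\le Kn^{-1/2}$. Changing $\chi_e$ is a rank-one perturbation, so $\Psi_1$ is an average of diagonal entries of $\vartheta'(\cH)$ along a segment. Thus $|\Psi_1'|\le Kn^{-1/2}$. By Taylor's formula, all the replacements together change $\EE\Psi$ by at most $Kn^{3/2}$.

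Now $X=D-W$, where $W$ is a GOE matrix with off-diagonal variance $1/n$ and $D=\diag(W\ones)$. The compression of $W$ to $\ones^\perp$ is independent of $D$. Resampling the rest of $W$ is a perturbation of rank two and bounded expected norm, and it changes $\EE\Psi$ by at most $Kn$. So we may assume that $D,W,\chi$ are independent.

Since $\Psi\le n^2$, events of probability $O(n^{-3})$ may be discarded. We therefore fix $D$ with $\|D\|\le\Lambda/2$ and $\|D\|_F^2\le4n$. By \eqref{conc} we may also assume that, given $D$, the finitely many eigenvalue counts used below are close to their limits except with probability $e^{-cn}$. In this model, the proof of Lemma \ref{uup} applies with $Y=X_{VV}$, $\Delta=0$ and $T=\emptyset$. It shows that for each fixed $U$ with $|U|\le cn/\Lambda$, very likely
\begin{equation}\label{guup}
\|y\|\le\Lambda^2\|f(X)y\|\qquad(y\in\RR^U).
\end{equation}

\emph{Step 2: Rescaling the vertices.} Choose constants $\alpha_0<\alpha_1<\alpha_2<\alpha$ and $q'$ with $(1-\alpha_0)^2<q'<\PP(\chi_e=1)$. Put $t=e^{C_1\Lambda}$ with $C_1$ large, and $w_*=\Lambda^5t=n^{o(1)}$. For $w\in[1,w_*]^n$, let $\Omega=\diag(w)$ and
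$$Q=\big(I+\Omega^{1/2}f(X)^2\Omega^{1/2}\big)^{-1}.$$
Choose $w$ to minimize $F(w)=-\EE\log\det Q-\alpha_0\sum\log w_i$. The derivative of $F$ in $\log w_i$ is $1-\alpha_0-\EE Q_{ii}$. We claim that no $w_i$ equals $w_*$. Optimality then gives
\begin{equation}\label{Qdiag}
\EE Q_{ii}\le1-\alpha_0\qquad\text{for all }i.
\end{equation}

Let $k_j=\lfloor\alpha_jn\rfloor$, let $P$ project onto the lowest $k_2$ eigenvectors of $X$, and let $|T|=k_1$. If $D=0$, the range of $P$ is uniformly distributed. In that case $\det P_{TT}$ is a product of independent Beta$(\frac{k_2-i}2,\frac{n-k_2}2)$ variables, $0\le i<k_1$ (Wilks' distribution). So $\EE(\det P_{TT})^{-u}\le e^{Cn^2}$ for $u=(k_2-k_1)/4$. The relative entropy of $D-W$ with respect to $W$ is $n\|D\|_F^2/4\le n^2$. For our $D$, the Donsker--Varadhan inequality therefore gives $-u\,\EE\log\det P_{TT}\le Cn^2$.

Except with probability $e^{-cn}$ we have $f(X)^2\succeq P$. Since $Q^{-1}\succeq I$, we then have $\det Q^{-1}\ge\det(Q^{-1})_{TT}\ge\det P_{TT}\prod_{i\in T}w_i$. Averaging over $T$ gives
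$$n\ge F(\ones)\ge F(w)\ge(k_1/n-\alpha_0)\sum\log w_i-Cn .$$
Hence $\sum\log w_i\le Cn$, and $U=\{i:w_i>t\}$ is small enough for \eqref{guup}. Very likely, then, for all $i\in U$ and $y\in\RR^n$,
$$y_i^2\le\Lambda^4\big(\|f(X)y\|+\|y_{U^c}\|\big)^2\le2\Lambda^4t\;y^\top\big(f(X)^2+\Omega^{-1}\big)y .$$
This says that $Q_{ii}\le2\Lambda^4t/w_i$. If $w_i=w_*$, we get $\EE Q_{ii}=o(1)$, whereas optimality requires $\EE Q_{ii}\ge1-\alpha_0$. This proves the claim.

\emph{Step 3: A bound on the resolvent.} Work in the space of symmetric matrices with zero diagonal, with its orthonormal basis indexed by pairs $e$. Let $\cA$ be the compression of $M\mapsto M-QMQ$ to this space, so that $0\preceq\cA\preceq I$. Write $\chi=\max(\chi',\chi'')$ for independent Bernoulli families with parameters $q'$ and $q''>0$. Put
$$\eta=q''/\log^2n,\qquad R=(\cA+\diag\chi'+\eta)^{-1}.$$
The law of $X$ is invariant under conjugation by diagonal sign matrices. So the off-diagonal entries of $Q$ have mean zero, and so do those of $R$ for each fixed $\chi'$. All these entries are $K$-Lipschitz in $W$. By Gaussian concentration and \eqref{Qdiag}, we may fix $X$ such that
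$$\cA_{ee}=1-Q_{ii}Q_{jj}-Q_{ij}^2\ge1-(1-\alpha_0)^2-o(1),\qquad \EE\max_{e\ne e'}R_{ee'}^2\le K/n ,$$
where $e=ij$. Expectations are now over $\chi'$.

Let $R^e$ be $R$ with $\chi'_e$ set to zero. Put $x_e=R^e_{ee}$ and $\bar x_e=\EE x_e$. The Sherman--Morrison formula gives $R_{e'e}=R^e_{e'e}/(1+\chi'_ex_e)$. It also shows that changing $\chi'_{e'}$, for $e'\neq e$, changes $x_e$ by at most $KR_{ee'}^2$. Since $\sum_{e'}R_{ee'}^2\le K$, the Efron--Stein inequality gives $\operatorname{Var}x_e\le K/n$. Put
$$\sigma_e=\frac{q'}{1+(1-q')\bar x_e},\qquad \tilde R=(\cA+\diag\sigma+\eta)^{-1}.$$
The average of $(\sigma_e-\chi'_e)/(1+\chi'_ex_e)$ over $\chi'_e$ vanishes when $x_e=\bar x_e$, and it is $1$-Lipschitz in $x_e$. The identity $R-\tilde R=R\diag(\sigma-\chi')\tilde R$ and Cauchy--Schwarz now give
$$|\EE R_{ee}-\tilde R_{ee}|\le Kn^{-1/2}\sum_{e'}|\tilde R_{e'e}|\,(\EE R_{ee'}^2)^{1/2}=o(1).$$
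Also $\EE R_{ee}=(1-q')\bar x_e+q'\bar x_e/(1+\bar x_e)+o(1)$.

Choose $e$ with the largest $\bar x_e$, and hence the smallest $\sigma_e$. Then $\tilde R\preceq(\cA+\sigma_e)^{-1}$. Using $\sigma/(\sigma+x)\le1-x/(1+\sigma)$ for $x\in[0,1]$, we obtain
$$\frac{q'\bar x_e}{1+\bar x_e}=\sigma_e\tilde R_{ee}+o(1)\le1-\frac{1-(1-\alpha_0)^2}{1+\sigma_e}+o(1).$$
If $\bar x_e$ were unbounded, this would give $q'\le(1-\alpha_0)^2$. So all $\bar x_e\le C$. By Chebyshev's inequality, the set $\mathcal E=\{e:R_{ee}>C+1\}$ has expected size at most $Kn$.

\emph{Step 4: Opening a gap.} Compress $\cA+\diag\chi'+\eta$ to the pairs outside $\mathcal E$, and call the result $H$. The diagonal of $H^{-1}$ is still at most $C+1$. The compression of $\cA+\diag\chi'+(\log n)^{-2}\diag\chi''$ has mean $H$ over $\chi''$. Conjugate it by $H^{-1/2}$ and apply matrix Chernoff, splitting the deterministic term into small pieces. Very likely it dominates $H/2$. Thus $\cA+2\diag\chi\succeq\eta/2$ outside $\mathcal E$.

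Let $M$ vanish on the diagonal and on $\mathcal E$, and put $\tilde M=\Omega^{-1/2}M\Omega^{-1/2}$. Since $I-Q\preceq\Omega^{1/2}f(X)^2\Omega^{1/2}$,
$$\langle\tilde M,\cA\tilde M\rangle\le2\tr\tilde M(I-Q)\tilde M\le2\|f(X)M\|_F^2 .$$
Therefore $\langle M,\cH M\rangle\ge\eta\|M\|_F^2/(4w_*^2)$. With $\gamma=\eta/(10w_*^2)$ we get $\Psi\le n+|\mathcal E|$, which has expectation at most $Kn$. \qed

\subsection*{Proof of Lemma \ref{hlem}}
Let $d=\lceil\Lambda(\log\log n)^2\rceil$ and $\tau=d^{-3d}=n^{-o(1)}$. Divide a compact subinterval of $(\beta_2,\beta_3)$ of positive $\mu$-measure into cells of length about $\tau$. By Lemma \ref{local}, each cell has $\bar\rho$-mass at most $C\tau$. So at least $c/\tau$ cells have mass at least $c\tau$. Choose $d$ of them, with centers $s_1,\dots,s_d$ at mutual distance at least $c/d$. Partial fractions give
$$1-\prod_i\frac{x-\beta_4}{x-s_i}=\sum_i\frac{u_i}{x-s_i},\qquad|u_i|\le(Cd)^d .$$
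On $[\beta_4,\Lambda]$, the product lies between $0$ and $(1-c/\Lambda)^d$. Let $h_i\ge0$ be a bump of width $O(\tau)$ at $s_i$ with $\bar\rho(h_i)=1$, and put $h=\sum u_ih_i$. Then $\psi(x)$ differs from $\sum u_i/(x-s_i)$ by at most $C\tau d(Cd)^d\le d^{-d}$. \qed

\subsection*{Proof of Lemma \ref{chaos}}
Define $T_{ji}w=\cT(we_i^\top)e_j$. The block matrix with $(j,i)$ block $T_{ji}$ represents $\cT$. Let $\cT^\sharp$ be the block matrix with $(i,j)$ block $T_{ji}$. It has Frobenius norm at most $n$. Its singular value decomposition reads
$$\cT(H)=\sum_l\sigma_lP_lH^\top Q_l,\qquad\|P_l\|_F=\|Q_l\|_F=1,\qquad\sum\sigma_l^2\le n^2 .$$
For unit vectors $x,y$,
$$\sigma_l\,x^\top P_ly=\sum_jx^\top\cT(Q_le_jy^\top)e_j\le\sum_j\|Q_le_j\|\le\sqrt n .$$
So $\|P_l\|\le\sqrt n/\sigma_l$, and likewise for $Q_l$. Keep the terms with $\sigma_l>\kappa n$, of which there are at most $\kappa^{-2}$. For these set $C_l=\sigma_lP_l/\sqrt n$ and $C_l'=\sqrt n\,Q_l$.

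The remainder $\cT'$, with blocks $T'_{ji}$, satisfies $\|\cT'\|\le2\kappa^{-3}$ and $\|\cT'^\sharp\|\le\kappa n$. By hypothesis, $\sum_iT'_{ii}=-\sum_lC_lC_l'^\top$. Hence the mean of the map $S\mapsto\cT'(SB^\top)B$ has norm at most $\kappa^{-3}/n$. The coefficient of $B_{iu}B_{jv}$ in this map is $T'_{ji}\otimes e_ve_u^\top$. The first two block matrices in \eqref{nck} have norms $|U|\,\|\cT'\|$ and $\|\cT'^\sharp\|$. The row and the column have norm at most $\sqrt{|U|n}\,\|\cT'\|$. The entries of $B$ have variance $1/n$, so \eqref{nck} gives the bound $C(\kappa+\kappa^{-3}\sqrt\delta)\log n$. \qed

\subsection*{Proof of Lemma \ref{column}}
Write $\approx$ for equality up to $O(\mathrm{err})$ in norm, and put $|t|=\|t\|_1+\|t'\|_1$. Note that $\|b\|\le C$.

\emph{Step 1: The support condition.} Let $c_l$ be the diagonal of $C_l$, let $C_l^\circ=C_l-\diag c_l$, and put $\mathbf c=\sum t_lc_l$. Let $L=\lceil\delta^{-2/3}\rceil$. By averaging, we can fix a partition of $V$ into $L$ classes $S$ such that $\sum_{l,S}\|(C_l^\circ)_{SS}\|_F^2\le rn/L$. Write each of these blocks as a matrix of norm at most $L^{-1/4}$ plus a low-rank part. The ranks sum to at most $rn/\sqrt L$.

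Let $Z_S\subset\RR^S$ be spanned by the ranges of the low-rank parts, the restrictions of $Z$ and of the $c_l$, and the vectors $(C_l)_{S,S^c}b_{S^c}$. Then $Z_S$ is independent of $a_S$, and $\sum_S\dim Z_S\le Cr\delta^{1/3}n$. We have
$$m\approx-(pqn)^{-1/2}\,\mathbf c\circ a+v,\qquad v_S\in Z_S\text{ for all }S.$$
In particular, $(\ones-a)\circ v\approx0$.

Order the coordinates in $S$ by decreasing $|v_i|$, breaking ties by index. The order is determined by the signs of the linear forms $v_i\pm v_j$. So at most $n^{3\dim Z_S}$ orders occur. Cut each order into consecutive groups of size $\ell_S=\lceil C\dim Z_S\log n+n^{0.91}\rceil$. Except with probability $e^{-cn^{0.91}}$, every full group of every order contains at least $q\ell_S/2$ zeros of $a$.

The squared norm of $v$ on a group is then at most $2/q$ times that of $(\ones-a)\circ v$ on the previous group. Thus $v\approx0$ outside the first groups, and
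\begin{equation}\label{shape}
m\approx-(pqn)^{-1/2}\,\mathbf c\circ a+y,
\end{equation}
where $y$ is supported on a set $T$ of size at most $\ell=Kr\delta^{1/3}n$.

\emph{Step 2: The spectral condition.} Let $T_0$ be the fixed set of coordinates where some $|c_l(i)|>\delta^{-1/12}$. Then $|T_0|\le r\delta^{1/6}n$. Set every $c_l$ to zero on $T_0$ and absorb the change into $y$. Put
$$g=\sum t_j'g_j,\qquad H=f(Y)\diag\mathbf c-(gf)(Y),$$
so that $\|H\|\le\delta^{-1/12}|t|$. Let $P$ project onto the span of $Z$, the vectors $f(Y)c_l$, and $f(Y)\RR^{T\cup T_0}$. Its rank is at most $d=Kr\delta^{1/6}n$. Substituting \eqref{shape} into the third term of $\mathrm{err}$ gives $(I-P)Hb\approx0$.

Apply Hanson--Wright with deviation $C\sqrt{\ell\log n/n}$. Take a union bound over all $T$ and over an $n^{-2}$-net of the sphere $|t|=1$. Except with probability $n^{-\ell}$, we obtain
$$n^{-1/2}\|(I-P)H\|_F\le\|(I-P)Hb\|+K\sqrt r\,\delta^{1/12}|t|\le C\,\mathrm{err}.$$
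The $i$-th column of $H$ is $(\mathbf c_i-g(Y))f(Y)e_i$. Let $T_1$ be the set of $i$ with $\|Pf(Y)e_i\|^2>\sqrt{d/n}$, so that $|T_1|\le\sqrt{dn}$. We have $\|\mathbf c\|^2\le n|t|^2$ and $\|P(gf)(Y)\|_F^2\le d|t|^2$. Therefore
$$\frac1n\sum_{i\notin T_1}\|He_i\|^2\le C\,\mathrm{err}^2+C\sqrt{d/n}\,|t|^2\le C\,\mathrm{err}^2 .$$

\emph{Step 3: The vector $\mathbf c$ is nearly constant.} Apply \eqref{diaglow} to $(\mathbf c_i-g)^2f^2$, whose $C^1$ norm is at most $K(\mathbf c_i^2+|t|^2)$. This gives
$$\int\frac1n\sum_{i\notin T_1}(\mathbf c_i-g(\lambda))^2f(\lambda)^2\,d\rho_Y(\lambda)\le C\Lambda^2\,\mathrm{err}^2 .$$
Since $\rho_Y(f^2)\ge c$, some $\lambda$ has $n^{-1}\sum_{i\notin T_1}(\mathbf c_i-g(\lambda))^2\le C\Lambda^2\mathrm{err}^2$. Take $s=-g(\lambda)/\sqrt{pqn}$ in \eqref{shape}. The exceptional set $T\cup T_0\cup T_1$ has size at most $\delta^{1/20}n$. \qed

\subsection*{Proof of Proposition \ref{none}}
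Suppose that $\|M\|_F=1$ and $\|N\circ M\|_F<\delta$. All the events used below are independent of the choice of $M$. Fix a partition of $[n]$ into blocks $U$ with $\delta n\le|U|\le2\delta n$. Put
$$\psi_j(x)=\frac{(\beta_4+2\Lambda)^j}{(x+2\Lambda)^{j+1}},\qquad M_j=M\psi_j(X)J_U,\qquad M_*=M(1-\psi)(X).$$
Only the values of these functions on $[\beta_4,\Lambda]$ matter. Define
$$\omega^2=\omega_U^2=\delta+\|MJ_U\|_F^2+\sum_{j<r_0}\|M_j\|_F^2 .$$
Then $\sum_U\omega_U^2\le K$ and $\|M_*\|_F\le\zeta$. Error terms for matrices with columns indexed by vertices of $M$ are measured in Frobenius norm.

Fix a block. Very likely $\|B\|\le C$, $\|\Delta\|\le K\sqrt\delta$, and $Y$ satisfies the hypotheses of Lemma \ref{column}. Here we use that $Y$ is a copy of $X$ on $|V|$ vertices, up to a factor $1+O(\delta)$. By Hanson--Wright with a net, interlacing and \eqref{conc}, very likely also
\begin{equation}\label{BB}
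\big\|B^\top(g_jh)(Y)B-\bar\rho(g_jh)I\big\|\le K\sqrt\delta\qquad(j<r_0).
\end{equation}

\emph{Step 1: Two identities.} Let $X_{VV}v=\lambda v$ with $\lambda\le\beta_3$. Then $(X-\lambda)J_Vv=J_UB^\top v$, and hence
$$MJ_Vv=M(X-\lambda)^{-1}J_UB^\top v .$$
For $x\in[\beta_4,\Lambda]$ and $\lambda\in[-\Lambda,\beta_3]$, the geometric series $\sum_{j<r_0}\psi_j(x)g_j(\lambda)$ equals $(x-\lambda)^{-1}$ up to $n^{-20}$. So for $g\in\{f,f^2,h\}$,
\begin{equation}\label{key}
MJ_V\,g(X_{VV})=\sum_jM_jB^\top(g_jg)(Y)+O(K\sqrt\delta\,\omega).
\end{equation}
The error comes from replacing $X_{VV}$ by $Y$ on the right.

Take $g=h$, multiply by $B$, and use \eqref{BB}. The right side becomes $M\psi(X)J_U$, up to the same error. Restricting to the rows in $V$ gives
\begin{equation}\label{recover}
M_{VU}=M_{VV}\,h(X_{VV})B+(M_*)_{VU}+O(K\sqrt\delta\,\omega).
\end{equation}
Take instead $g=f$, restrict to the rows in $U$, and transpose. With $\Gamma'_j=M_j^\top J_U$,
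\begin{equation}\label{window}
f(Y)M_{VU}=\sum_j(g_jf)(Y)B\,\Gamma'_j+O(K\sqrt\delta\,\omega),\qquad\|\Gamma_j'\|_F\le\omega .
\end{equation}

\emph{Step 2: Solving for $M_{VV}$.} On symmetric matrices indexed by $V$, define
$$\cH_\Delta S=\Sym\big(Sf(Y+\Delta)^2\big)+N_{VV}\circ S,$$
where $\Sym$ takes the symmetric part. Let $\Pi$ be the spectral projection of $\cH_0$ for $[0,\gamma/2]$. Since $q>(1-\alpha)^2$, Proposition \ref{bulk} applies to $G[V]$. It shows that $\Pi$ has rank at most $n^{1.6}$, except with probability $Kn^{-0.1}$.

We have $\cH_0+\Pi\succeq\gamma/2$ and $\|\cH_\Delta-\cH_0\|\le K\sqrt\delta\ll\gamma$. Write
$$M_{VV}=(\cH_\Delta+\Pi)^{-1}(\Pi M_{VV}+\cH_\Delta M_{VV}).$$
We evaluate $\cH_\Delta M_{VV}$ by \eqref{key} with $g=f^2$, using $\|N\circ M\|_F\le\sqrt\delta\,\omega$. This gives
$$M_{VV}h(X_{VV})=C_0+\sum_j\cT_j(J_V^\top M_jB^\top)+O(K\sqrt\delta\,\omega),$$
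where
\begin{align*}
C_0&=\big[(\cH_\Delta+\Pi)^{-1}\Pi M_{VV}\big]h(Y+\Delta),\\
\cT_j(S)&=\big[(\cH_0+\Pi)^{-1}\Sym\big(S(g_jf^2)(Y)\big)\big]h(Y).
\end{align*}
We have $\|C_0\|_F\le K$. Given $G[V]$, the matrix $C_0$ depends only on $\Pi M_{VV}$ and on $\Delta$, which takes at most $n^n$ values. Up to an error $n^{-10}$, it therefore lies in a family $\mathcal C$ determined by $G[V]$, with $\log|\mathcal C|\le Kn^{1.6}$.

The maps $\cT_j$ are determined by $G[V]$ and have norm at most $K$. For any bilinear map $\mathcal B$ and symmetric matrices with $H_1H_2=0$, we have $\sum_i\mathcal B(H_1e_i,H_2e_i)=0$. Since $fh=0$, it follows that $\sum_i\cT_j(we_i^\top)e_i=0$. So Lemma \ref{chaos} applies to each $\cT_j/K$. By Markov's inequality and \eqref{recover}, except with probability $K\sqrt\kappa$,
\begin{equation}\label{linear}
M_{VU}=C_0B+\sum_{l\ge1}C_lB\,\Gamma_l+(M_*)_{VU}+O(K\sqrt\kappa\,\omega).
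\end{equation}
There are at most $r_0\kappa^{-2}$ matrices $C_l$. They are determined by $G[V]$ and have norm at most $1$. The coefficients satisfy $\sum_l\|\Gamma_l\|_F\le K\kappa^{-3}\omega$.

Call the block \emph{bad} if any event used so far fails. With high probability, the bad blocks contain at most $\kappa^{1/4}n$ vertices in total.

\emph{Step 3: Passing to single columns.} Let $U$ be a block that is not bad. By averaging, we can partition $U$ into $\lceil\kappa^{-8}\rceil$ classes $U'$ with the following property. The entries $\Gamma_l(v,u)$ and $\Gamma_j'(v,u)$, for $v\ne u$ in the same class, contribute only $O(K\kappa\omega)$ to \eqref{linear} and \eqref{window}.

Let $b_v$ denote the columns of $B$. For a class $U'$, let $Z$ be spanned by the vectors $C_lb_v$ and $(g_jf)(Y)b_v$ with $l\geq1$ and $v\in U\setminus U'$. This space is independent of the columns in $U'$. For $u\in U'$ we use Lemma \ref{column} with this $Z$, with $b=b_u$, and with the matrices $C_l$ and $\sqrt n\,C_0/K$.

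Fix $U'$ and $C_0\in\mathcal C$, and condition on $G[V]$ and the columns outside $U'$. The failures of the lemma for different $u\in U'$ are then independent. So $n^{0.8}$ or more of them occur with probability at most $2^n\exp(-n^{1.7})$. This allows a union bound over $\mathcal C$, over all subsets $U'$, and over all blocks. Call $u$ \emph{good} if its block is not bad and the conclusion of the lemma holds for it. With high probability, for every $M$, all but $n/\log^3n$ vertices are good.

For good $u$, apply the lemma to $m=J_V^\top Me_u$, with
$$t_0=K/\sqrt n,\qquad t_l=\Gamma_l(u,u),\qquad t'_j=\Gamma'_j(u,u).$$
Call the resulting error $\mathrm{err}_u$. Since $\delta^{1/30}\kappa^{-3}\le\kappa$, equations \eqref{linear} and \eqref{window} give
\begin{equation}\label{sumerr}
\sum_{u\text{ good}}\mathrm{err}_u^2\le C\|M_*\|_F^2+K\kappa\sum_U\omega_U^2\le C\zeta^2+K\kappa .
\end{equation}

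\emph{Step 4: The contradiction.} For good $u$ we now have $Me_u=sa+y+w$. Here $a$ indicates the neighbors of $u$ in $V$, the vector $y$ has at most $2\delta^{1/20}n$ nonzero entries (including those in $U$), and $\|w\|\le C\Lambda\,\mathrm{err}_u$. Very likely, every such $a$ has at least $pn/2$ ones.

The relation $\ones^\top Me_u=0$ gives $\|sa\|\le C(\delta^{1/40}\|y\|+\|w\|)$. The relation $f(X)Me_u=0$ and Lemma \ref{uup} give $\|y\|\le\Lambda^2(\|sa\|+\|w\|)$. Together they yield $\|Me_u\|\le C\Lambda^3\mathrm{err}_u$.

Each row of $M$ is also annihilated by $f(X)$. By Lemma \ref{uup}, its norm is at most $1+\Lambda^2$ times the norm of its part on the good vertices. With \eqref{sumerr}, we conclude that
$$1=\|M\|_F^2\le C\Lambda^{10}(\zeta^2+K\kappa)=o(1).$$
This is a contradiction. \qed

\subsection*{Proof of Theorem \ref{main}}
We may assume that $\varepsilon$ is small. Since $\mu$ has a bounded density, for each fixed $\varepsilon'>0$ we have, with high probability,
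\begin{equation}\label{gap}
\lambda_{k'+1}-\lambda_k\ge c\sqrt n\qquad\text{whenever }k+\varepsilon'n\le k'<n.
\end{equation}

(1) Let $k'=\lfloor(\alpha_p-\varepsilon/2)n\rfloor$. By (S2), the stresses in $\cS_{k'}$ with zero diagonal have dimension at least $cn^2$. Apply Proposition \ref{delete}, then \eqref{gap} and (S3).

(2) Choose the $\beta_i$ with $\alpha>\alpha_p$ and $\mu(-\infty,\beta_4]<\alpha_p+\varepsilon/2$, and take $\theta<\varepsilon$. Put $P=I-\Phi_k\Phi_k^\top$ and $M=L-L_G$. With high probability, Proposition \ref{none} applies to $PMP$. We have $N\circ M=0$ and $\|M-PMP\|_F\le2\|M\Phi_k\|_F$. Therefore
$$\|M\|_F\le(2+2n^\theta)\|M\Phi_k\|_F .$$
By (S1), this also gives $\Sp_G(k)=\{L_G\}$.

(3) Fix $\varepsilon'\ll\varepsilon$. The lower bound follows from (S2) at level $k'=k+\lceil\varepsilon'n\rceil$, together with \eqref{gap} and (S3) applied to small stresses. If $k'\ge n$ there is nothing to prove.

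For the upper bound, fix $\alpha\in(0,1)$ and choose the $\beta_i$ with $\mu(-\infty,\beta_4]<\alpha+\varepsilon'$. For $k\ge(\alpha+\varepsilon')n$, every $M\in\cS_k$ has $Mf(X)=0$. Let $\chi$ indicate the non-edges together with an independently sampled set of edges. Choose the sampling rate so that $\PP(\chi_e=1)$ exceeds $\max(q,(1-\alpha)^2)$ by at most $\varepsilon'$, and by a positive amount. The stresses that vanish on the sampled edges lie in $\ker\cH$, which has dimension $o(n^2)$ by Proposition \ref{bulk}. Hence
$$\dim\cS_k\le\Big(\big((1-\alpha)^2-q\big)_++\varepsilon'+o(1)\Big)\binom n2 .$$
Let $\alpha$ run through a finite grid of mesh $\varepsilon'$. For $k<2\varepsilon'n$, use $\dim\cS_k\le|E|$. Since $N_G(k)=((1-k/n)^2-q+o(1))\binom n2$, the claim follows from (S1). \qed

\section{Conclusion}\label{s6}

\textbf{The critical window.} Theorem \ref{main} locates the transition to within $o(n)$. The literal form of the heuristic predicts the exact integer at which $\Sp_G(k)$ becomes a point. We do not prove this, because our argument spends a linear number of spare eigenvectors on the function $h$.

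\textbf{Approximate preservation.} One might hope to pass the threshold by preserving the eigenpairs only approximately. Deleting $m$ edges makes $\|L-L_G\|_F\ge\sqrt{2m}$. So above the threshold, part (2) forces a residual $\|(L-L_G)\Phi_k\|_F$ of at least $n^{-\varepsilon}\sqrt{2m}$.

\textbf{Sparse graphs.} When $p\to0$, the count predicts a threshold near $pn/2$. The relevant eigenvalues then lie in the tail of $\mu$, and this case remains open.

\begin{thebibliography}{99}
\bibitem{BST} C. Babecki, S. Steinerberger, R. R. Thomas, Spectrahedral geometry of graph sparsifiers, arXiv:2306.06204.
\bibitem{BLNH} A. S. Bandeira, K. Lucca, P. Nizi\'c-Nikolac, R. van Handel, Matrix chaos inequalities and chaos of combinatorial type, arXiv:2412.18468.
\bibitem{BSS} J. Batson, D. Spielman, N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. 41 (2012).
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford, 2013.
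\bibitem{BDJ} W. Bryc, A. Dembo, T. Jiang, Spectral measure of large random Hankel, Markov and Toeplitz matrices, Ann. Probab. 34 (2006).
\bibitem{Ch} S. Chatterjee, A generalization of the Lindeberg principle, Ann. Probab. 34 (2006).
\bibitem{DER} Y. De Castro, T. Espinasse, P. Rochet, Reconstructing undirected graphs from eigenspaces, arXiv:1603.08113.
\bibitem{Fa} B. Farrell, Limiting empirical singular value distribution of restrictions of discrete Fourier transform matrices, J. Fourier Anal. Appl. 17 (2011).
\bibitem{Fo} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, J. Comput. System Sci. 65 (2002).
\bibitem{GST} J. Gouveia, S. Steinerberger, R. R. Thomas, Conformal rigidity and spectral embeddings of graphs, arXiv:2506.20541.
\bibitem{HL} J. Huang, B. Landon, Spectral statistics of sparse Erd\H{o}s--R\'enyi graph Laplacians, arXiv:1510.06390.
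\bibitem{JLV} T. Jord\'an, X. Liu, S. Vill\'anyi, Degree sum conditions for graph rigidity, arXiv:2510.25689.
\bibitem{KLM1} M. Krivelevich, A. Lew, P. Michaeli, Rigid partitions: from high connectivity to random graphs, preprint, 2023.
\bibitem{KLM2} M. Krivelevich, A. Lew, P. Michaeli, Combinatorial sufficient conditions for graph rigidity and applications to random graphs, arXiv:2602.23713.
\bibitem{PP} Y. Peled, N. Peleg, On the rigidity of random graphs in high-dimensional spaces, arXiv:2412.13127.
\bibitem{Ro} T. Rothvoss, Constructive discrepancy minimization for convex sets, SIAM J. Comput. 46 (2017).
\bibitem{RV} M. Rudelson, R. Vershynin, Hanson--Wright inequality and sub-gaussian concentration, Electron. Commun. Probab. 18 (2013).
\bibitem{ST} D. Spielman, S.-H. Teng, Spectral sparsification of graphs, SIAM J. Comput. 40 (2011).
\bibitem{Tr} J. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12 (2012).
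\end{thebibliography}
\end{document}
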